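# Large deviations for Fleming–Viot processes and superprocesses with general mutation and interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the small-noise path large deviation principle (LDP), with an explicit good rate function, for Fleming–Viot processes with an arbitrary Feller mutation operator on a compact type space. The initial state is arbitrary, and selection, recombination and state-dependent resampling are allowed. The same theorem covers interacting superprocesses. As an application, we remove the quotient topology from the SPDE theorem of Fatheddin and Xiong for a class of coefficients containing both of their examples. This requires a correction of the rate function.

## 1. Introduction

All LDPs below have speed $1/\epsilon$, and their upper bounds concern all closed sets.

**Previous results.** Fleischmann, Gärtner and Kaj [FGK] and Schied [S] proved path LDPs for super-Brownian motion. Xiang [Xia] established the explicit form of the rate function. These results use the branching property.

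For Fleming–Viot processes, Dawson and Feng [DF1, DF2] and Feng and Xiong [FeX] treated parent-independent mutation, where the process has finite-dimensional Markov projections. Xiang and Zhang [XZ] treated mutation that vanishes with the noise. Xiong [X, §1] describes the LDP for general Fleming–Viot processes as a long-standing open problem.

Fatheddin and Xiong [FX] approached Brownian motion or mutation on $\mathbb R$ through the equation
$$du_t(y)=\tfrac12u_t''(y)\,dt+\sqrt\epsilon\int_U G(a,y,u_t(y))\,W(dt,da),$$
where $G$ is $\frac12$-Hölder in $u$. The associated controlled equation can have many solutions. Their main result, [FX, Theorem 2], is therefore an LDP in a quotient space, where solutions with the same control are identified. From it they derive statements for super-Brownian motion and the Fleming–Viot process.

**What is new.**

1. Theorem 1 gives the full LDP for every Feller mutation or motion on a compact space, with interaction and arbitrary initial state. It needs no branching property, finite-dimensional projections, smoothing, or uniqueness for the martingale problem. To my knowledge it is new already for Fleming–Viot processes with general mutation and no interaction.
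2. Theorem 2 gives the LDP for the SPDE **without a quotient**, for every Hölder exponent $\alpha<1$ rather than $\alpha<1/2$. It applies to nondegenerate coefficients of branching or resampling type, started from the distribution function of any nonzero finite measure (a probability measure in the resampling case).
3. Proposition 3 shows that the rate function of [FX] is wrong once the quotient is removed. It also shows that compactness of the type space cannot be dropped.

Theorem 2 does not cover the whole class of [FX]. I make no claim for degenerate or $y$-dependent $G$, or for nonmonotone or unbounded initial functions.

The scheme of exponential martingales, change of measure and approximation of finite-cost paths is classical; see [DG, KOV]. The new ingredient is the approximation result, Proposition 7.

## 2. Results

### 2.1 Measure-valued diffusions

Let $E$ be a compact metric space. Let $\mathcal M$ and $\mathcal P$ be the finite measures and the probability measures on $E$, with the weak topology. For measures, $\|\cdot\|$ is the total variation norm.

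Let $A$, with domain $D$, generate a conservative Feller semigroup $(P_t)$ on $C(E)$. Fix $c\in C(E)$, $\iota\in\mathcal M$ and a continuous map $K:E^2\to\mathcal M$. Put
$$K[\mu]=\iint K(x,y)\,\mu(dx)\mu(dy),\qquad R(\mu)=\iota+\frac{K[\mu]}{\|\mu\|},\qquad R(0)=\iota,$$
$$B_\mu(f)=\langle\mu,Af+cf\rangle+\langle R(\mu),f\rangle .$$
We treat two cases together.

* **(B)** The state space is $\mathcal S=\mathcal M$, and $q_\mu(f,g)=\langle\mu,\kappa fg\rangle$ for a continuous $\kappa:E\to[0,1]$.
* **(FV)** The state space is $\mathcal S=\mathcal P$, $\kappa=1$, and $q_\mu(f,g)=\mathrm{Cov}_\mu(f,g)$. Here $\iota=0$, $\|K(x,y)\|\equiv r_0$ and $c\equiv-r_0$, where $r_0\ge0$ is the recombination rate.

Let $\mu\mapsto b_\mu$ be a bounded continuous map $\mathcal S\to C(E)$. Let $Q_\mu$, $\mu\in\mathcal S$, be symmetric bilinear forms on $C(E)$. Write $Q_\mu(f)=Q_\mu(f,f)$, and likewise for $q$. We always assume:

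**(Q)** Each map $\mu\mapsto Q_\mu(f)$ is continuous, and $\Lambda^{-1}q_\mu(f)\le Q_\mu(f)\le\Lambda q_\mu(f)$ for a constant $\Lambda$.

For $h\in L^2(\kappa\mu)$ define
$$Q^*_\mu(h)=\sup_{f\in C(E)}\{2q_\mu(h,f)-Q_\mu(f)\}.$$
Its square root is a seminorm, and $Q_\mu^*\le\Lambda q_\mu$. Call $\mu$ a *continuity point* if $\nu\mapsto Q^*_\nu(g)$ is continuous at $\mu$ for every $g\in C(E)$.

Fix $m\in\mathcal S$ and let $\mathcal X=C([0,1];\mathcal S)$. For $0<\epsilon\le1$, let $X^\epsilon$ be **any** adapted process with paths in $\mathcal X$ and $X^\epsilon_0=m$ such that, for $f\in D$,
$$M_t(f)=\langle X^\epsilon_t-m,f\rangle-\int_0^t\big[B_{X^\epsilon_s}(f)+q_{X^\epsilon_s}(b_{X^\epsilon_s},f)\big]ds$$
is a local martingale with bracket $\epsilon\int_0^tQ_{X_s^\epsilon}(f)\,ds$.

Let $\bar\mu$ solve $\frac d{dt}\langle\bar\mu_t,f\rangle=B_{\bar\mu_t}(f)$ with $\bar\mu_0=m$. Set
$$\Sigma_t=\operatorname{supp}\bar\mu_t,\qquad \mathcal X_0=\{\mu\in\mathcal X:\ \mu_0=m,\ \mu_t(\Sigma_t^c)=0\text{ for a.e. }t\}.$$
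For Borel $h$ on $[0,1]\times E$, write $|h|_\mu^2=\int_0^1\langle\mu_t,\kappa h_t^2\rangle dt$. A path $\mu\in\mathcal X_0$ is *admissible with control $h$* if $|h|_\mu<\infty$ and
$$\langle\mu_t-m,f\rangle=\int_0^t\big[B_{\mu_s}(f)+\langle\mu_s,\kappa h_sf\rangle\big]ds,\qquad f\in D.\tag{1}$$
The control is unique in $L^2(\kappa\mu_t\,dt)$. In case (FV), taking $f=1$ gives $\langle\mu_t,h_t\rangle=0$ a.e. So in both cases the last term of (1) equals $q_{\mu_s}(h_s,f)$. Define
$$I(\mu)=\frac12\int_0^1Q^*_{\mu_t}(h_t-b_{\mu_t})\,dt$$
for admissible $\mu$, and $I(\mu)=\infty$ otherwise.

**Theorem 1.**

(a) The family $(X^\epsilon)$ is exponentially tight, $I$ is lower semicontinuous, and the large deviation upper bound holds with $I$.

(b) If $\mu_t$ is a continuity point for a.e. $t$, then $\liminf\epsilon\log\mathbb P(X^\epsilon\in O)\ge-I(\mu)$ for every open $O\ni\mu$.

(c) If every point of $\mathcal S$ is a continuity point, then $(X^\epsilon)$ satisfies the LDP in $\mathcal X$ with good rate function $I$. This holds in particular for
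$$\text{(B)}\quad Q_\mu(f)=\int\kappa(x)\gamma(x,\mu)f(x)^2\,\mu(dx),$$
$$\text{(FV)}\quad Q_\mu(f)=\frac12\iint\gamma(x,y,\mu)(f(x)-f(y))^2\,\mu(dx)\mu(dy),$$
where $\gamma$ is continuous with values in $[\Lambda^{-1},\Lambda]$, and symmetric in $x,y$ in case (FV).

For the standard Fleming–Viot process with mutation, selection and recombination, $\gamma=1$ and
$$I(\mu)=\frac12\int_0^1\mathrm{Var}_{\mu_t}(h_t-b_{\mu_t})\,dt .$$
In example (B), $Q_\mu^*(h)=\langle\mu,\kappa h^2/\gamma(\cdot,\mu)\rangle$. Conservative Feller motions on locally compact spaces, such as Lévy processes on $\mathbb R^d$, are covered after compactification.

### 2.2 The SPDE

Let $W$ be a cylindrical Wiener process on a separable Hilbert space $H$. Let $G:\mathbb R\to H$ satisfy $\|G(u)-G(v)\|^2\le C|u-v|$. Use the following notation.

* **(B)** $\mathbb I=[0,\infty)$, $\mathbb L=L^2(0,\infty)$, and $e_u=1_{(0,u)}$.
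* **(FV)** $\mathbb I=[0,1]$, $\mathbb L$ is the mean-zero subspace of $L^2(0,1)$, and $e_u=1_{(0,u)}-u$.

Assume that $G(u)=Te_u$ for $u\in\mathbb I$, where $T:\mathbb L\to H$ is linear, bounded and bounded below. The choice $T=\mathrm{Id}$ gives super-Brownian motion and the Fleming–Viot process. In case (B), multiplication operators give rank-dependent branching rates, which need not be continuous.

Let $m\ne0$ be a finite measure on $\mathbb R$, of mass one in case (FV). Let $F(y)=m((-\infty,y])$, and let $P_t$ be the heat semigroup. By [X, Theorem 1.2], the equation
$$du_t(y)=\tfrac12u_t''(y)\,dt+\sqrt\epsilon\,\langle G(u_t(y)),dW_t\rangle,\qquad u_0=F,\tag{2}$$
has a unique strong solution $u^\epsilon$ with $\mathbb E\sup_{t\le1}\int u^\epsilon_t(y)^2e^{-|y|}dy<\infty$. The field $v_t^\epsilon=u_t^\epsilon-P_tF$ has a jointly continuous version [X, §2].

The controlled equation is
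$$u_t=P_tF+\int_0^tP_{t-s}\langle G(u_s),\ell_s\rangle\,ds,\qquad\ell\in L^2([0,1];H).\tag{3}$$
The formula of [FX] is $I_{\rm FX}(u)=\inf\{\frac12\int_0^1\|\ell_t\|^2dt:\ (3)\text{ holds}\}$. Set
$$I_\uparrow(u)=\begin{cases}I_{\rm FX}(u)&\text{if $u$ is bounded, $\mathbb I$-valued and nondecreasing in $y$,}\\ \infty&\text{otherwise.}\end{cases}$$
Let $\mathbb B_{\alpha,\beta}$ be the weighted Hölder space with norm
$$\sup_ye^{-\beta|y|}|f(y)|+\sup_{j\ge1}e^{-\beta j}[f]_{C^\alpha[-j,j]}.$$

**Theorem 2.** For all $\alpha\in(0,1)$ and $\beta>0$, the family $(v^\epsilon)$ satisfies the LDP in $C([0,1];\mathbb B_{\alpha,\beta})$ with good rate function $v\mapsto I_\uparrow(P_\cdot F+v)$.

If $F$ is Hölder of some order greater than $\alpha$, then $P_\cdot F$ lies in this space. In that case $(u^\epsilon)$ itself satisfies the LDP with rate $I_\uparrow$.

**Proposition 3.** Take $T=\mathrm{Id}$ and $\|m\|=1$.

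(a) In case (B), Theorem 2 is false with $I_{\rm FX}$ in place of $I_\uparrow$.

(b) The Fleming–Viot process with Brownian mutation satisfies no LDP in $C([0,1];\mathcal P(\mathbb R))$, whatever the lower semicontinuous rate function.

Thus [FX, Theorem 4] cannot hold for all closed sets in the ordinary path topology. Theorem 1 supplies the correct statement: the full LDP holds with type space $[-\infty,\infty]$. On $C([0,1];\mathcal P(\mathbb R))$ this gives the lower bound for open sets and the upper bound for compact sets.

## 3. Preliminaries

Time-dependent measures are Borel kernels. Their densities and Jordan decompositions are chosen jointly measurable. Extend $R$ to signed measures by $R(\mu)=R(\mu^+)$. Then $R$ is Lipschitz in total variation, and it is weakly continuous on $\mathcal M$.

For signed measures $r_t$ with $\int_0^1\|r_t\|dt<\infty$, write $\mathcal D\mu=r$ to mean
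$$\mu_t=\mu_0P_t+\int_0^tr_sP_{t-s}\,ds.$$
For norm-bounded paths this is equivalent to the weak form $\frac d{dt}\langle\mu_t,f\rangle=\langle\mu_t,Af\rangle+\langle r_t,f\rangle$, $f\in D$, as one sees by testing with $P_{t-s}f$.

Picard iteration and Gronwall's lemma give existence and uniqueness for systems of such equations whose right sides are Lipschitz in total variation. For bounded Borel $V$, the solution of $\mathcal D\mu=V\mu+r$ is given by the Feynman–Kac formula
$$\langle\mu_t,f\rangle=\int_{[0,t]\times E}\big[\delta_0(ds)\mu_0(dx)+ds\,r_s(dx)\big]\;\mathbb E_{s,x}\Big[e^{\int_s^tV_v(\xi_v)dv}f(\xi_t)\Big],\tag{4}$$
where $\xi$ has generator $A$. In particular, nonnegative data give nonnegative solutions, and $\bar\mu$ is well defined.

Fix a sequence $(f_i)$ that is dense in $D$ for the graph norm and contains $0$.

**Lemma 4.** The family $(X^\epsilon)$ is exponentially tight, and $\sup_t\|X_t^\epsilon\|$ has all moments.

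*Proof.* By Itô's formula, $\log(1+\|X_t^\epsilon\|)$ is at most a constant plus a martingale with bracket at most $\Lambda\epsilon$. Hence
$$\mathbb P\big(\sup_t\|X^\epsilon_t\|>e^{C+x}\big)\le e^{-x^2/(2\Lambda\epsilon)},\qquad x>0.\tag{5}$$
Until the mass reaches a level $L$, the process $\langle X^\epsilon_t,f_i\rangle$ has bounded drift, and its bracket grows at rate at most $C_{i,L}\epsilon$. Represent its martingale part as a time-changed Brownian motion. The $\frac13$-Hölder seminorm of Brownian motion on a bounded interval has Gaussian tails.

So for each $a\ge1$ there is $L_i$ such that the $\frac13$-Hölder seminorm of the stopped process exceeds $L_i$ with probability at most $2^{-i}e^{-a/\epsilon}$. The paths with mass at most $L$ that satisfy all these seminorm bounds form a compact set. ∎

**Lemma 5.** There is $C$ such that $R(\mu)(\Sigma_t^c)\le C\mu(\Sigma_t^c)$ for all $t>0$ and $\mu\in\mathcal M$. The set $\mathcal X_0$ is closed, and $X^\epsilon\in\mathcal X_0$ almost surely.

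*Proof.* For $s<t$, formula (4) gives
$$e^{\|c\|_\infty}\bar\mu_t\ge\bar\mu_sP_{t-s}+\int_s^tR(\bar\mu_v)P_{t-v}\,dv.$$
Test this with a continuous $f\ge0$ whose zero set is $\Sigma_t$. By the Feller property, $P_{t-s}f$ vanishes on $\Sigma_s$. Therefore
$$P_{t-s}1_{\Sigma_t^c}\le1_{\Sigma_s^c}.\tag{6}$$
Continuity in $v$ gives $\langle R(\bar\mu_t),f\rangle=0$. So $\langle\iota,f\rangle=0$, and $\langle K(x,y),f\rangle=0$ on $\Sigma_t^2$. Thus $R(1_{\Sigma_t}\mu)$ is carried by $\Sigma_t$. The Lipschitz property of $R$ now gives the first assertion.

Closedness of $\mathcal X_0$ follows from the portmanteau theorem and Fatou's lemma. By Lemma 4 we may take expectations in the martingale problem, and this gives $\mathcal D(\mathbb EX^\epsilon)\le C\,\mathbb EX^\epsilon+\mathbb ER(X^\epsilon)$. Using (6),
$$\mathbb EX_t^\epsilon(\Sigma_t^c)\le C\int_0^t\mathbb EX_s^\epsilon(\Sigma_s^c)\,ds .$$
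Gronwall's lemma finishes the proof. ∎

**Lemma 6.** Let $\mathcal A_N$ be the set of paths $\lambda\ge0$ with $\lambda_0=m$ and $\mathcal D\lambda=V\lambda+R(\nu)$, for some $|V|\le N$ and some $\nu\ge\lambda$ with $\sup_t\|\nu_t\|\le N$. If $\mathcal A_N$ is nonempty, there is a path $w\ge0$ such that $w\le\lambda$ for all $\lambda\in\mathcal A_N$, and $\Sigma_t\subset\operatorname{supp}w_t$ for all $t$.

*Proof.* Define the monotone map
$$(\Theta\lambda)_t=e^{-N}\Big(mP_t+\int_0^t\big(\iota+N^{-1}K[\lambda_s]\big)P_{t-s}\,ds\Big).$$
By (4), $\lambda\ge\Theta\lambda$ for $\lambda\in\mathcal A_N$. So $\Theta^j0$ increases to a fixed point $w$ that lies below every such $\lambda$.

The measures $mP_t$, $w_sP_{t-s}$ and $\int_0^t(\iota+K[w_s])P_{t-s}ds$ are all bounded by multiples of $w_t$. By induction, each Picard iterate for $\mathcal D\bar\mu=c\bar\mu+R(\bar\mu)$, starting from $0$, is absolutely continuous with respect to $w_t$ at time $t$. The iterates converge in total variation, so $\bar\mu_t\ll w_t$. ∎

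## 4. Approximation by continuous controls

For $g\in C([0,1]\times E)$ consider the equation
$$\langle\nu_t-m,f\rangle=\int_0^t\big[B_{\nu_s}(f)+q_{\nu_s}(g_s,f)\big]ds,\qquad f\in D.\tag{7}$$
By Gronwall's lemma, it has at most one $\mathcal S$-valued continuous solution on any interval $[0,t]$.

**Proposition 7.** Let $\mu$ be admissible with control $h$. Let $\psi\in C([0,1]\times E)$ and $\delta>|h-\psi|_\mu$. Then every neighbourhood of $\mu$ in $\mathcal X$ contains a solution $\nu$ of (7), for some continuous $g$ with
$$\int_0^1q_{\nu_t}(g_t-\psi_t)\,dt<\delta^2 .$$

The idea is as follows. Truncating the control at level $n$ removes a source of mass $d_n=o(1/n)$. We cannot ignore this loss, because the dynamics may amplify it by $e^n$. Instead we regrow the missing mass from the existing population in time $1/n$, along a quadratic profile. This costs $O(nd_n)=o(1)$.

*Proof.* Put $V=c+\kappa\psi$ and rename $h-\psi$ as $h$. Then
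$$\mathcal D\mu=(V+\kappa h)\mu+R(\mu),\qquad|h|_\mu<\delta.$$
We construct $\mathcal M$-valued paths $\nu$ arbitrarily close to $\mu$ such that
$$\mathcal D\nu=(V+\kappa g)\nu+R(\nu),\qquad\nu_0=m,\tag{8}$$
with $g$ continuous and $|g|_\nu\le|h|_\mu+o(1)$.

This suffices. In case (B), $\nu$ solves (7) with control $g+\psi$. In case (FV), $R$ is homogeneous of degree one, so $\nu_t/\|\nu_t\|$ solves (7) with control $g+\psi$. Moreover $\|\nu_t\|\to1$ uniformly, and a variance is at most the second moment.

In Steps 1 and 2, the constants $C$ do not depend on $n$.

**Step 1: truncation.** Let $h^{(n)}=(h\wedge n)\vee(-n)$ and
$$d_n=\int_0^1\langle\mu_t,\kappa(|h_t|-n)^+\rangle\,dt.$$
Then $nd_n\le|h1_{\{|h|>n\}}|_\mu^2\to0$.

Solve $\mathcal D\sigma=V\sigma+\kappa(h+n)^-\mu$ with $\sigma_0=0$, and put $\pi=\mu+\sigma\ge\mu$. Define $k$ by $k\pi=h^{(n)}\mu$. Then $|k|\le n$, $|k|_\pi\le|h|_\mu$, and
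$$\mathcal D\pi=(V+\kappa k)\pi+r,\qquad r=R(\mu)+\kappa(h-n)^+\mu\ge0 .$$
Furthermore,
$$\sup_t\|\pi_t-\mu_t\|+\int_0^1\|r_t-R(\mu_t)\|\,dt\le Cd_n.\tag{9}$$

**Step 2: regrowth.** Solve the following Lipschitz system for $(\rho^0,\rho^1,\rho^2,\zeta)$, with zero initial values:
$$\mathcal D\rho^j=(V+\kappa k-jn\kappa)\rho^j+\eta,\qquad j=0,1,2,\tag{10}$$
$$\mathcal D\zeta=V\zeta+(r-R(\nu))^-,$$
where
$$\eta=(r-R(\nu))^+,\qquad\nu=\pi-2\rho^1+\rho^2+\zeta .$$
By (4), the $\rho^j$ and $\zeta$ are nonnegative. So is $\pi-\rho^0$, whose source is $r-\eta\ge0$. Since $\eta\le r$, Lemma 5 shows that $\eta_t$ is carried by $\Sigma_t$ for a.e. $t$. Put
$$\omega=\rho^0-2\rho^1+\rho^2,\qquad\lambda=\pi-\rho^0+\zeta,\qquad\text{so that }\nu=\lambda+\omega.$$

Let $Y=\exp(-n\int_s^t\kappa(\xi_v)dv)\in(0,1]$. Formula (4) for $\rho^j$ is the formula for $\rho^0$ with the extra factor $Y^j$. Thus $\omega$, $\rho^1-\rho^2$ and $\rho^2$ correspond to the factors $(1-Y)^2$, $Y(1-Y)$ and $Y^2$. It follows that
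$$0\le\omega\le\rho^0,\qquad0\le\rho^1-\rho^2\le\rho^0,\qquad\rho^1-\rho^2\ll\omega .$$
By Cauchy–Schwarz, for bounded Borel $\phi$,
$$\langle\rho_t^1-\rho_t^2,\kappa\phi\rangle^2\le\langle\rho_t^2,\kappa\rangle\,\langle\omega_t,\kappa\phi^2\rangle.\tag{11}$$

Define $k'$ by $k'\lambda=k(\pi-\rho^0)$, so that $|k'|\le n$. Adding the equations gives
$$\mathcal D\omega=(V+\kappa k)\omega+2n\kappa(\rho^1-\rho^2),$$
$$\mathcal D\lambda=(V+\kappa k')\lambda+R(\lambda+\omega),\qquad\lambda_0=m.\tag{12}$$
Hence $\nu$ solves (8) with the Borel control $g$ defined by
$$g\nu=k'\lambda+k\omega+2n(\rho^1-\rho^2).\tag{13}$$
Testing (13) against $\kappa\phi$ and using (11), we obtain by duality
$$|g|_\nu\le\mathcal E:=\big(|k'|_\lambda^2+|k|_\omega^2\big)^{1/2}+2n\Big(\int_0^1\langle\rho_t^2,\kappa\rangle dt\Big)^{1/2}.\tag{14}$$
The first term is at most $(|k|^2_{\pi-\rho^0}+|k|^2_{\rho^0})^{1/2}=|k|_\pi\le|h|_\mu$.

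To estimate the second term, let $a(t)=\int_0^t\|r_s-R(\nu_s)\|ds$. The potentials in the equations for $\rho^1$, $\rho^2$ and $\zeta$ are at most $\|V\|_\infty$. So
$$\|\rho^1_t\|+\|\rho^2_t\|+\|\zeta_t\|\le Ca(t).$$
By (9) and the Lipschitz property of $R$,
$$\|\nu_t-\mu_t\|\le C(d_n+a(t)),\qquad a(t)\le Cd_n+C\int_0^t\|\nu_s-\mu_s\|\,ds .$$
Gronwall's lemma gives $a(1)+\sup_t\|\nu_t-\mu_t\|\le Cd_n$.

Now test the equation for $\rho^2$ with $f=1$. Since $k-2n\le-n$,
$$n\int_0^1\langle\rho^2_t,\kappa\rangle\,dt\le\|V\|_\infty\int_0^1\|\rho_t^2\|\,dt+a(1)\le Cd_n.$$
Therefore $\mathcal E\le|h|_\mu+C\sqrt{nd_n}=|h|_\mu+o(1)$, and $\nu\to\mu$ as $n\to\infty$.

**Step 3: making the control continuous.** Fix a large $n$, and now regard $(k,k',\eta)$ as free data. Any Borel $k,k'$ bounded by $n$ and any integrable $\eta\ge0$ determine the $\rho^j$ by (10), then $\omega$, then $\lambda$ by (12). The path $\nu=\lambda+\omega$ still satisfies (8), (13) and (14). We modify the data twice, changing $\nu$ and $\mathcal E$ arbitrarily little each time.

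*First modification.* Approximate $k,k'$ in $L^2((\rho_t^0+\lambda_t)dt)$ by continuous functions bounded by $n$. By Gronwall's lemma, the corresponding $\rho^j$ and $\lambda$ converge in total variation, uniformly in time. So $\mathcal E$ converges too, and we may assume that $k$ and $k'$ are continuous.

*Second modification.* Choose $N\ge\|V\|_\infty+n$ that bounds the mass of $\nu$ for all sources whose norm at each time $t$ is at most $\|\eta_t\|$. Take $w$ from Lemma 6. For a.e. $t$, the measure $\eta_t$ is carried by $\operatorname{supp}w_t$, so we can define
$$\tilde\eta^i_t=\int\eta_t(dx)\,\frac{w_t(\,\cdot\,\cap B(x,1/i))}{w_t(B(x,1/i))}.$$
These measures are absolutely continuous with respect to $w_t$, have mass $\|\eta_t\|$, and converge weakly to $\eta_t$.

Truncate the density of $\tilde\eta^i$ at a constant $C_i$ so large that the mass lost, integrated over time, is at most $2^{-i}$. This gives sources $\eta^i$ with
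$$\eta^i\le C_iw,\qquad\|\eta_t^i\|\le\|\eta_t\|,\qquad\eta_t^i\to\eta_t\text{ weakly for a.e. }t .$$
The corresponding paths $\rho^j,\lambda$ have bounded mass, and they are equicontinuous when tested against any $f\in D$. They are therefore relatively compact. Since $V,\kappa,k,k'$ and $R$ are continuous, every limit solves (10) and (12) with source $\eta$. By uniqueness the paths converge, and then so does $\mathcal E$.

We may thus assume that $\eta\le C'w\le C'\lambda$ for a constant $C'$. By (4),
$$\rho^0_t\le C'e^N\int_0^t\lambda_sP_{t-s}\,ds\le C'e^{2N}\lambda_t.$$
Hence the control $g$ in (13) is bounded.

Finally, approximate $g$ in $L^2(\nu_t\,dt)$ by uniformly bounded continuous functions. By Gronwall's lemma, the solutions of (8) converge in total variation, uniformly in time. The norms $|g|_\nu$ converge as well. ∎

## 5. Proof of Theorem 1

### Part (a)

For a $D$-valued step function $\phi=\sum_j\phi^j1_{[t_j,t_{j+1})}$, put
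$$L_\mu(\phi)=\sum_j\langle\mu_{t_{j+1}}-\mu_{t_j},\phi^j\rangle-\int_0^1B_{\mu_t}(\phi_t)\,dt,$$
$$J_\phi(\mu)=L_\mu(\phi)-\int_0^1\Big[q_{\mu_t}(b_{\mu_t},\phi_t)+\tfrac12Q_{\mu_t}(\phi_t)\Big]dt.$$
Each $J_\phi$ is continuous on $\mathcal X$. The exponential supermartingale gives $\mathbb Ee^{J_\phi(X^\epsilon)/\epsilon}\le1$. We claim that
$$I=\sup_\phi J_\phi\quad\text{on }\mathcal X_0.\tag{15}$$

If the supremum is finite at $\mu$, scaling $\phi$ gives $|L_\mu(\phi)|\le C|\phi|_\mu$. The Riesz representation theorem then provides $h$ satisfying (1). So $\mu$ is admissible.

For admissible $\mu$,
$$J_\phi(\mu)=\frac12\int_0^1\big[2q_{\mu_t}(h_t-b_{\mu_t},\phi_t)-Q_{\mu_t}(\phi_t)\big]dt\le I(\mu).$$
For the reverse inequality, choose $\phi_t$ measurably as a maximiser of the integrand among $f_1,\dots,f_j$, and approximate this choice in measure by step functions. Then let $j\to\infty$ and use monotone convergence. This proves (15).

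By (15) and Lemma 5, $I$ is lower semicontinuous. The open set $\{J_\phi>a\}$ has probability at most $e^{-a/\epsilon}$, and the open set $\mathcal X_0^c$ has probability zero. A finite cover gives the upper bound for compact sets. Lemma 4 extends it to closed sets.

### Part (b)

**Claim.** Let $\nu$ solve (7) with $g$ continuous. Let $O\ni\nu$ be open, and suppose that $\frac12\int_0^1Q^*_{\pi_t}(g_t-b_{\pi_t})dt\le a$ for all $\pi\in O$. Then $\liminf\epsilon\log\mathbb P(X^\epsilon\in O)\ge-a$.

To prove this, write $X=X^\epsilon$ and choose integers $d=d(\epsilon)\to\infty$. For $i,j\le d$ put
$$S_t^{ij}=Q_{X_t}(f_i,f_j),\qquad y_t^i=q_{X_t}(g_t-b_{X_t},f_i).$$
For every $z\in\mathbb R^d$ we have $(y_t\cdot z)^2\le Q^*_{X_t}(g_t-b_{X_t})\;z\cdot S_tz$. So $y_t$ lies in the range of $S_t$. With $S_t^\dagger$ the pseudoinverse, the predictable vector $\theta_t=S_t^\dagger y_t$ satisfies
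$$S_t\theta_t=y_t,\qquad\theta_t\cdot S_t\theta_t\le Q^*_{X_t}(g_t-b_{X_t})\le C\|X_t\|.$$

Let $\tau$ be the minimum of $1$ and the first time the mass reaches $L=1+\sup_t\|\nu_t\|$. The vector stochastic integral
$$N_t=\int_0^{t\wedge\tau}\theta_s\cdot d\big(M_s(f_i)\big)_{i\le d}$$
has bracket at most $C\epsilon$. Define a probability measure by
$$\frac{d\tilde{\mathbb P}}{d\mathbb P}=\exp\Big(\frac{N_1}{\epsilon}-\frac{\langle N\rangle_1}{2\epsilon^2}\Big).$$
By Girsanov's theorem, for $i\le d$,
$$\langle X_{t\wedge\tau}-m,f_i\rangle-\int_0^{t\wedge\tau}\big[B_{X_s}(f_i)+q_{X_s}(g_s,f_i)\big]ds$$
is a $\tilde{\mathbb P}$-martingale with bracket at most $C_i\epsilon$.

Consequently $(X_{\cdot\wedge\tau},\tau)$ is tight under $\tilde{\mathbb P}$ as $\epsilon\to0$. Any limit $(\pi,\tau_*)$ solves (7) on $[0,\tau_*]$, and either $\tau_*=1$ or $\|\pi_{\tau_*}\|=L$. Uniqueness forces $\tau_*=1$ and $\pi=\nu$. Since the mass of $\nu$ stays below $L$, it follows that $\tilde{\mathbb P}(X\in O)\to1$.

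The process $\tilde N=N-\langle N\rangle/\epsilon$ is a $\tilde{\mathbb P}$-martingale with bracket at most $C\epsilon$. On $\{X\in O\}$,
$$\epsilon\log\frac{d\tilde{\mathbb P}}{d\mathbb P}=\tilde N_1+\frac12\int_0^\tau\theta_t\cdot S_t\theta_t\,dt\le\tilde N_1+a.$$
So for every $\delta>0$,
$$\mathbb P(X\in O)\ge e^{-(a+\delta)/\epsilon}\,\tilde{\mathbb P}(X\in O,\ \tilde N_1\le\delta),$$
and the last probability tends to one. This proves the claim.

Now let $\mu$ and $O$ be as in (b). We may assume that $\mu$ is admissible, with control $h$. Given $\delta>0$, choose a continuous $\psi$ with $|h-\psi|_\mu<\delta$, and put
$$\Psi(\pi)=\Big(\int_0^1Q^*_{\pi_t}(\psi_t-b_{\pi_t})\,dt\Big)^{1/2}.$$
Then $\Psi(\mu)\le\sqrt{2I(\mu)}+\sqrt\Lambda\,\delta$. The hypothesis on $\mu$, the continuity of $b$ and dominated convergence show that $\Psi$ is continuous at $\mu$. Shrink $O$ so that $\Psi<\Psi(\mu)+\delta$ on $O$.

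Take $\nu\in O$ and $g$ from Proposition 7. The set of $\pi\in O$ with $\int_0^1q_{\pi_t}(g_t-\psi_t)dt<\delta^2$ is open and contains $\nu$. By the triangle inequality, the claim applies to it with
$$a=\tfrac12\big(\sqrt{2I(\mu)}+(1+2\sqrt\Lambda)\delta\big)^2.$$
Let $\delta\to0$.

### Part (c)

Parts (a) and (b) give the LDP. Exponential tightness and the lower bound imply that $I$ is good [DZ, Lemma 1.2.18].

In example (B), $Q^*_\mu(g)=\langle\mu,\kappa g^2/\gamma(\cdot,\mu)\rangle$ is continuous in $\mu$. In example (FV), $Q_\mu(f,\phi)=q_\mu(\Gamma_\mu f,\phi)$, where
$$\Gamma_\mu f(x)=\int\gamma(x,y,\mu)(f(x)-f(y))\,\mu(dy).$$
On the Hilbert space defined by $q_\mu$ we have $\Lambda^{-1}\le\Gamma_\mu\le\Lambda$. Hence
$$Q^*_\mu(g)=\Lambda^{-1}\sum_{j\ge0}q_\mu\big(g,(1-\Gamma_\mu/\Lambda)^jg\big).$$
This is a uniformly convergent series of continuous functions of $\mu$. ∎

## 6. Proof of Theorem 2

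Take $E=[-\infty,\infty]$, with Brownian motion on $\mathbb R$ and traps at $\pm\infty$. This motion is Feller, and $\mathcal C=\{f:f'\in C_c^\infty(\mathbb R)\}$ is a core for its generator. Take $c,R,b$ equal to zero and $\kappa=1$. Since $m\ne0$, we have $\Sigma_t=E$ for $t>0$.

**Step 1: the solution is a distribution function.** We use the Yamada–Watanabe comparison argument. Let $w$ be the difference of two solutions of the equation in (2), with $w_0\le0$. Choose convex $C^2$ functions $\phi_k\uparrow x^+$ that vanish on $(-\infty,0]$, with $\phi_k''$ bounded and $|x|\phi_k''(x)\le2/k$.

Mollify $w$ in space, apply Itô's formula to $\phi_k$, and integrate against $\varpi=1/\cosh$. Use $\phi_k'(w)w''\le(\phi_k(w))''$ and $\varpi''\le\varpi$, and then remove the mollification. The Hölder bound on $G$ gives
$$\mathbb E\int\varpi\,\phi_k(w_t)\,dy\le\frac12\int_0^t\mathbb E\int\varpi\,\phi_k(w_s)\,dy\,ds+\frac Ck.$$
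Hence $w\le0$.

Compare $u^\epsilon$ with its translates, with $0$, and with the spatially constant solution $Z$ started from $\|m\|$. In case (FV), $Z\equiv1$. We find that $u_t^\epsilon$ is nondecreasing and $0\le u_t^\epsilon\le Z_t$. So there is an $\mathcal X$-valued process with
$$X_t^\epsilon([-\infty,y])=u^\epsilon_t(y)\quad(y\in\mathbb R),\qquad\|X_t^\epsilon\|=Z_t.$$

**Step 2: the martingale problem.** For $\mu\in\mathcal S$, let $u^\mu(y)=\mu([-\infty,y])$. For a function $f$ on $E$, let $\hat f$ be its composition with the quantile function of $\mu$ on $(0,\|\mu\|)$, extended by zero. Put $U_\mu f=\hat f$ in case (B), and $U_\mu f=\hat f-\langle\mu,f\rangle$ in case (FV). Then $\|U_\mu f\|^2=q_\mu(f)$. For $f\in\mathcal C$,
$$\langle\mu,f\rangle=f(\infty)\|\mu\|-\int f'u^\mu\,dy,\qquad U_\mu f=f(\infty)e_{\|\mu\|}-\int f'(y)\,e_{u^\mu(y)}\,dy.\tag{16}$$
By (16) and the density of $\mathcal C$, the map $\mu\mapsto U_\mu f$ is continuous for all $f\in C(E)$. Also by (16), $X^\epsilon$ solves the martingale problem of §2.1 with
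$$Q_\mu(f)=\|TU_\mu f\|^2.$$
This form satisfies (Q).

Every nonatomic $\mu$ is a continuity point. To see this, let $\mathbb L_\mu$ consist of the elements of $\mathbb L$ that vanish outside $(0,\|\mu\|)$. For every $\mu$,
$$Q_\mu^*(g)\le\sup_{\varphi\in\mathbb L_\mu}\{2\langle U_\mu g,\varphi\rangle-\|T\varphi\|^2\}.$$
Equality holds for nonatomic $\mu$, because the range of $U_\mu$ is then dense in $\mathbb L_\mu$. The left side is lower semicontinuous in $\mu$. The right side is upper semicontinuous: along $\mu_i\to\mu$ the maximisers are bounded, their weak limits lie in $\mathbb L_\mu$, and $\|T\varphi\|^2$ is weakly lower semicontinuous.

**Step 3: the rate function.** Let $\mu_0=m$. By (15) and the Riesz theorem, $I(\mu)$ is the minimum of $\frac12\int_0^1\|\ell_t\|^2dt$ over all $\ell$ such that
$$\langle\mu_t-m,f\rangle=\int_0^t\big[\langle\mu_s,\tfrac12f''\rangle+\langle\ell_s,TU_{\mu_s}f\rangle\big]ds,\qquad f\in\mathcal C.$$
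By (16), this equation says exactly that $u^\mu$ solves (3) and that $z_t=\|\mu_t\|$ solves $\dot z=\langle G(z),\ell\rangle$.

Conversely, let $u$ be a bounded, $\mathbb I$-valued, nondecreasing solution of (3). Letting $y\to\infty$ in (3) shows that $u_t(\infty)$ solves this ordinary differential equation. So $u=u^\mu$ for a path $\mu$ as above, with total mass $u_t(\infty)$ in case (B) and $1$ in case (FV). Therefore
$$I_\uparrow(u)=\inf\{I(\mu):u^\mu=u\}.\tag{17}$$

**Step 4: the lower bound at every path.** Let $I(\mu)<\infty$, with control $h$ and minimiser $\ell$. Put $\varphi_t=T^*\ell_t$. The restriction $\mu^\circ$ of $\mu$ to $\mathbb R$ solves $\mathcal D\mu^\circ=h\mu^\circ$, so it has a density for $t>0$. The only possible atoms are then $z_t^\pm=\mu_t(\{\pm\infty\})$. They satisfy $z_0^\pm=0$ and $\dot z^\pm_t=h_t(\pm\infty)z_t^\pm$. We remove these atoms at arbitrarily small cost.

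Split $(0,\|\mu_t\|)$ into consecutive intervals $\Delta_t^-,\Delta_t^\circ,\Delta_t^+$ of lengths $z_t^-,\|\mu_t^\circ\|,z_t^+$. For a.e. $t$ we have $\langle\mu_t,h_tf\rangle=\int\varphi_t\hat f$ for all $f\in C(E)$. Hence $\varphi_t=\hat h_t$ on $\Delta^\circ_t$, and $\varphi_t$ has average $h_t(\pm\infty)$ on $\Delta_t^\pm$.

Parametrise $\Delta_t^\pm$ affinely by $s\in(0,1)$. For continuous functions $\chi^\pm$ on $[0,1]^2$ with $\int_0^1\chi^\pm(t,s)ds=0$, define $\tilde\varphi$ by replacing $\varphi_t$ on $\Delta_t^\pm$ with $h_t(\pm\infty)+\chi^\pm(t,s)$. Given $\delta>0$, choose $\chi^\pm$ so that $\|\tilde\varphi-\varphi\|_{L^2(dt\,da)}<\delta$.

Starting from the standard normal distribution function, solve
$$\partial_t\Phi^\pm=\tfrac12(\Phi^\pm)''+\int_0^{\Phi^\pm}\chi^\pm(t,s)\,ds.$$
The nonlinearity is Lipschitz and vanishes at $0$ and $1$. By comparison, and by letting $y\to\pm\infty$ in the mild equation, $\Phi_t^\pm$ is a continuous probability distribution function on $\mathbb R$. The measures $\mu_t^\pm=z_t^\pm\,d\Phi_t^\pm$ satisfy
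$$\mathcal D\mu^\pm=\big(h_t(\pm\infty)+\chi^\pm(t,\Phi^\pm_t)\big)\mu^\pm.$$

Let $\mu^N$ be the sum of $\mu^\circ$, the translate of $\mu^-$ by $-N$, and the translate of $\mu^+$ by $N$. This path is nonatomic for $t>0$, has the same total mass as $\mu$, and converges to $\mu$ in $\mathcal X$. It is admissible, and its control $h^N$ is the average of the three controls weighted by the three measures.

For a.e. $t$, we claim that $\hat h^N_t\to\tilde\varphi_t$ in $L^2(0,\|\mu_t\|)$, where the hat now refers to $\mu_t^N$. By Cauchy–Schwarz, $\|\hat h_t^N\|\le\|\tilde\varphi_t\|$ in this space. Next, evaluate the identity
$$\int_0^{\mu_t^N((-\infty,y])}\hat h_t^N\,da=\int_{-\infty}^yh_t^N\,d\mu_t^N$$
at $y-N$, $y$ and $y+N$, and let $N\to\infty$. This shows that the primitives of $\hat h^N_t$ converge to the primitive of $\tilde\varphi_t$ on a dense set. So $\hat h_t^N\to\tilde\varphi_t$ weakly, and the norm bound makes the convergence strong.

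Since
$$q_{\mu_t^N}(h_t^N,f)=\langle\ell_t,TU_{\mu_t^N}f\rangle+\langle\hat h_t^N-\varphi_t,U_{\mu_t^N}f\rangle,$$
we have
$$Q^*_{\mu^N_t}(h_t^N)^{1/2}\le\|\ell_t\|+C\|\hat h_t^N-\varphi_t\|_{L^2(0,\|\mu_t\|)} .$$
Dominated convergence gives $\limsup_N\sqrt{2I(\mu^N)}\le\sqrt{2I(\mu)}+C\delta$. Theorem 1(b) applies to each $\mu^N$. Letting $N\to\infty$ and then $\delta\to0$ gives the lower bound at $\mu$.

Thus $(X^\epsilon)$ satisfies the LDP with good rate $I$. By (17) and the contraction principle, $(v^\epsilon)$ satisfies the asserted LDP in $L^1_{\rm loc}([0,1]\times\mathbb R)$.

**Step 5: the Hölder topology.** An LDP lifts along a continuous injection when the family is exponentially tight in the finer space [DZ, Theorem 4.2.4]. So it remains to prove exponential tightness in $C([0,1];\mathbb B_{\alpha,\beta})$.

By (5), we may switch off the noise in the stochastic convolution $v^\epsilon$ when $Z$ reaches a large level $L$. Until then, $G(u^\epsilon)$ is bounded. The heat kernel satisfies
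$$\|p_s(\cdot+y)-p_s\|_1\le C(1\wedge|y|s^{-1/2}),\qquad\|p_{s+t}-p_s\|_1\le C(1\wedge t/s).$$
Fix $\alpha<\alpha'<\alpha''<1$. By these bounds, $v^\epsilon_t(y)-v^\epsilon_{t'}(y')$ is the terminal value of a continuous martingale with bracket at most
$$C_L\,\epsilon\,(|t-t'|^{1/2}+|y-y'|)^{2\alpha''}.$$
The increments are therefore sub-Gaussian.

Let $H_j$ be the parabolic $\alpha'$-Hölder seminorm of $v^\epsilon$ on $[0,1]\times[j,j+1]$. Dyadic chaining gives $\mathbb P(H_j>x)\le Ce^{-x^2/(C\epsilon)}$, uniformly in $j\in\mathbb Z$. Hence, for $x\ge1$,
$$\mathbb P\big(H_j>x(1+|j|)\text{ for some }j\big)\le C'e^{-x^2/(C\epsilon)}.$$
The functions with $v_0=0$ and $H_j\le x(1+|j|)$ for all $j$ form a compact subset of $C([0,1];\mathbb B_{\alpha,\beta})$, by Arzelà–Ascoli and interpolation. ∎

## 7. Proof of Proposition 3

**(a)** Let $z_t=(1-2t)^2$ and $\ell_t=(\dot z_t/z_t)1_{(0,z_t)}$. Then $\|\ell_t\|^2=16$ for $t\ne\frac12$, and $\langle G(u),\ell_t\rangle=(\dot z_t/z_t)u$ for $0\le u\le z_t$. For every smooth $\phi:\mathbb R\to[0,1]$, the path
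$$u_t=z_tP_tF\quad(t\le\tfrac12),\qquad u_t=z_tP_t\phi\quad(t\ge\tfrac12)$$
solves (3) with this control. So $I_{\rm FX}(u)\le8$.

If $\phi\ne0$ has compact support, then $u_1$ is not monotone. By Step 1 of §6, some neighbourhood of $u$ has probability zero for every $\epsilon$. The lower bound therefore fails. Note that the quotient of [FX] identifies all these paths, whatever $\phi$ is.

**(b)** Regard $\mathcal Y=C([0,1];\mathcal P(\mathbb R))$ as a subspace of $\mathcal X$, with $E=[-\infty,\infty]$. It has full probability. A lower semicontinuous rate function is determined by the probabilities of small balls. So by Theorem 1, an LDP in $\mathcal Y$ would have rate $I|_{\mathcal Y}$.

First, $I(X^\epsilon)=\infty$ almost surely. Indeed, on the event $I(X^\epsilon)<\infty$, the martingale $M(\arctan)$ has finite variation and hence zero bracket. But on this event $X_t^\epsilon$ has a density for $t>0$, so the bracket is positive.

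Next, put $p=t^2/2$ and $\mu^n_t=(1-p)\,mP_t+p\,\delta_nP_t$. By Cauchy–Schwarz,
$$I(\mu^n)\le\frac12\int_0^1\Big(\frac{\dot p^2}p+\frac{\dot p^2}{1-p}\Big)dt\le2.$$
The path $\mu^n$ lies in the open set $O_n=\{\mu\in\mathcal Y:\mu_1((n,\infty))>1/5\}$. By the lower bound and inner regularity, there are $\epsilon_n\downarrow0$ and compact sets $F_n\subset O_n\cap\{I=\infty\}$ with
$$\mathbb P(X^{\epsilon_n}\in F_n)\ge e^{-3/\epsilon_n}.$$

By tightness, a convergent sequence in $\mathcal Y$ meets only finitely many of the $O_n$. So $F_*=\bigcup_nF_n$ is closed in $\mathcal Y$. We have $\inf_{F_*}I=\infty$, while $\limsup\epsilon\log\mathbb P(X^\epsilon\in F_*)\ge-3$. This contradicts the upper bound. ∎
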